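\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Cov}{\operatorname{Cov}}
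\newcommand{\Osc}{\operatorname{osc}}
\newcommand{\osc}{\partial^{\mathrm{osc}}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}
\numberwithin{equation}{section}

\title[Multiscale functional inequalities: A stopping argument]{Multiscale functional inequalities from action radii:\\ A stopping argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random field $A$ on $\R^d$ obtained from independent variables by a nonlocal transformation. Duerinckx and Gloria showed that $A$ satisfies multiscale Poincar\'e and logarithmic Sobolev inequalities if the nonlocality is controlled by a suitable family of action radii. This is the criterion behind their results on Poisson tessellations and random parking, and its proof is an infinite iteration of conditioning estimates. We give a short proof without iteration: we stop at the first annulus that screens the outside from the inside, and use independence once. The variance, the entropy, and the covariance are treated together, with the original weight and half the original constants. As a by-product, a superalgebraic weight is obtained whenever the probability of screening tends to one.
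\end{abstract}

\maketitle

\section{Introduction}

This note is devoted to the main criterion of Duerinckx and Gloria for \emph{multiscale functional inequalities}, \cite[Theorem~2.8]{DG}. It is from this criterion that they derive such inequalities for Poisson tessellations, for the random parking process, and for hardcore Poisson processes; consequences for concentration are developed in~\cite{DG1}. We prove the criterion in full by a direct argument that uses no result of~\cite{DG}.

\subsection{The chain rule problem}

Let $A=A(\X)$ be a random field on $\R^d$ built from independent variables $\X=(\X_x)_{x\in\Z^d}$. A multiscale Poincar\'e inequality is an estimate of the type
\begin{equation}\label{eq:intro}
\Var[Z(A)]\,\le\,\int_0^\infty\int_{\R^d}\E\Big[\big(\osc_{A,B_{\ell+1}(y)}Z(A)\big)^2\Big]\,dy\,(\ell+1)^{-d}\pi(\ell)\,d\ell,
\end{equation}
where $\osc_{A,S}$ is the oscillation when $A$ is frozen outside $S$, and where $\pi$ is a weight on scales. In the logarithmic Sobolev version, the left-hand side is $\Ent[Z(A)^2]$.

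By tensorization, variance and entropy are controlled by oscillations with respect to the variables $\X_x$. These have to be converted into oscillations with respect to $A$. A change of $\X_x$ affects $A$ up to a random distance $\rho$, called an \emph{action radius}, so one is led to quantities like
\begin{equation}\label{eq:obstacle}
\E\Big[\big(\osc_{A,B_\ell(x)}Z(A)\big)^2\,\mathds1_{\rho\simeq\ell}\Big].
\end{equation}
The difficulty is that the two factors are not independent. The oscillation is a function of $A$ outside $B_\ell(x)$, and this part of $A$ may depend on the variables that determine $\rho$. H\"older's inequality would separate the factors, but only at the cost of higher moments of the oscillation.

In~\cite{DG}, the quantity~\eqref{eq:obstacle} is conditioned on the action radius of a whole box of size $\ell$. This produces a factorized term and a series of new terms like~\eqref{eq:obstacle} on larger scales. The operation is repeated $n$ times, the nested series are resummed, and the remainder is shown to vanish as $n\uparrow\infty$ for bounded $Z$.

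\subsection{Stopping at the first screening annulus}

We never split according to the value of $\rho$, so that~\eqref{eq:obstacle} does not arise. Instead we fix a sequence of disjoint annuli around $x$. Call an annulus \emph{screening} if its own variables guarantee that the field beyond it is insensitive to the variables that it surrounds, and let $T$ be the index of the first such annulus. On the event $T=k$, all the variables surrounded by the $k$th annulus can be replaced by fresh copies without changing the field beyond it. After this replacement, the field is \emph{exactly} independent of the event $T\ge k$, which only involves discarded variables. This gives the chain rule in one step, cf.\ Proposition~\ref{prop:chain}. What remains is to compare a series with an integral.

\subsection{Relation to earlier work}

The statement, the notion of action radius, and the reduction to a chain rule are due to Duerinckx and Gloria, who build on the stabilization radii of Lee~\cite{Lee} and of Penrose and Yukich~\cite{PY}. Their proof already uses dyadic scales, the screening effect of a small action radius, and the independence of radii determined by disjoint annuli. Stopping at the first good annulus is a classical device in percolation, see for instance Kesten and Zhang~\cite{KZ}, and related screening constructions appear in~\cite{Alexander,KL}. Our contribution is the observation that this device, combined with one resampling, replaces the whole iteration.

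We are not aware of another proof of the criterion. Action radii are used for second-order inequalities in~\cite{DG3}, and coding radii for Gaussian concentration in~\cite{CGT}, but these results involve, respectively, higher moments and uniform bounds of the local variations of $Z$.

There are two other theorems in~\cite{DG}, which we leave aside. In Theorem~2.6 there, the independence that is missing in~\eqref{eq:obstacle} is assumed, so that a single conditioning suffices; as noted in~\cite{DG}, this assumption fails for tessellations and random parking. Theorem~3.1 recasts known Gaussian inequalities in multiscale form.

\medskip
The criterion is stated and proved in Section~\ref{sec:criterion}. Section~\ref{sec:improve} records a better weight that comes out of the same proof. The classical inequalities for product measures are proved in Appendix~\ref{app}.

\subsection*{Notation}
\begin{itemize}
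\item $\N=\{0,1,2,\ldots\}$ and $\R_+=[0,\infty)$;
\item $Q_r(x)=x+[-\frac r2,\frac r2)^d$, $B_r(x)$ is the Euclidean ball with center $x$ and radius $r$, and $B_r=B_r(0)$;
\item $a\wedge b$ and $a\vee b$ are the minimum and maximum of $a,b$, and $0\cdot\infty=0$;
\item $\E[\cdot\|\G]$ is the conditional expectation given $\G$, and $\|\cdot\|_2$ is the norm of $\Ld^2(\Omega)$;
\item $\Ent[f]=\E[f\log f]-\E[f]\log\E[f]$, and $\Var[Z]=\Ent[Z^2]=\infty$ if $Z\notin\Ld^2(\Omega)$.
\end{itemize}

\section{The action radius criterion}\label{sec:criterion}

\subsection{Oscillations}

For a real random variable $Z$ and a $\sigma$-algebra $\G$, the conditional essential supremum $\M[Z\|\G]$ is the a.s.\ smallest $\G$-measurable variable with values in $(-\infty,\infty]$ that dominates $Z$ a.s., cf.~\cite{BCJ}. Set
\[\Osc[Z\|\G]:=\M[Z\|\G]+\M[-Z\|\G].\]
This is the length of the shortest $\G$-measurable interval containing $Z$. In particular,
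\begin{equation}\label{eq:bracket}
L\le Z\le U\text{ a.s., with $L,U$ $\G$-measurable}\quad\Longrightarrow\quad\Osc[Z\|\G]\le U-L\text{ a.s.}
\end{equation}
As in~\cite[Section~2.1]{DG}, for a random field $A$ on $\R^d$ and a Borel set $S\subset\R^d$, we write
\[\osc_{A,S}Z:=\Osc\big[Z\,\big\|\,\sigma(A|_{\R^d\setminus S})\big].\]
By~\eqref{eq:bracket}, this quantity is non-decreasing in $S$.

\subsection{Product structure}

From now on, $\X=(\X_y)_{y\in\Z^d}$ is a family of independent random elements of arbitrary measurable spaces, $\X'$ is an independent copy of $\X$, and the field $A=A(\X)$ is a measurable function of $\X$. We only use $A$ through its restrictions to subsets of $\R^d$, so it may equally be a point process. The oscillation with respect to the single variable $\X_x$ is
\[\partial_xZ:=\Osc[Z\|\G_x],\qquad\G_x:=\sigma\big(\X',(\X_y)_{y\ne x}\big).\]
The following is a standard form of the Efron--Stein inequality and of its entropy analogue; see Appendix~\ref{app} for a proof.

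\begin{lem}\label{lem:product}
For every $\sigma(\X)$-measurable random variable $Z$,
\[\Var[Z]\le\frac14\sum_{x\in\Z^d}\|\partial_xZ\|_2^2,\qquad\Ent[Z^2]\le\sum_{x\in\Z^d}\|\partial_xZ\|_2^2,\]
and for all $\sigma(\X)$-measurable $Y,Z\in\Ld^2(\Omega)$,
\[|\Cov[Y;Z]|\le\frac14\sum_{x\in\Z^d}\|\partial_xY\|_2\|\partial_xZ\|_2.\]
\end{lem}

\subsection{Criterion and chain rule}

For $x\in\Z^d$ and $m\in\N$, let $\X^{x,m}$ be the family $\X$ resampled in a box,
\[\X^{x,m}_y:=\begin{cases}\X'_y,&\text{if }|y-x|_\infty\le m;\\ \X_y,&\text{otherwise}.\end{cases}\]
It has the same law as $\X$.

\begin{defin}\label{def:radii}
A \emph{family of action radii} for $A$ consists of $\R_+$-valued random variables $\rho_x^m$, for $x\in\Z^d$ and $m\in\N$, such that
\begin{enumerate}[(A)]
\item almost surely, $A(\X^{x,m})$ and $A(\X)$ coincide outside $Q_{2m+1}(x)+B_{\rho_x^m}$;
\item for all $r\ge0$, we have $\{\rho_x^m>r\}\in\sigma(\X_y:m<|y-x|_\infty\le m+r)$.
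\end{enumerate}
\end{defin}

\begin{theor}[Duerinckx--Gloria]\label{th:main}
Let $(\rho_x^m)$ be a family of action radii for $A$. Let $R\ge1$ and a non-increasing function $\pi_0:\R_+\to\R_+$ satisfy, for all $x\in\Z^d$ and $m\in\N$,
\begin{alignat}{2}
\p[\rho_x^m\ge m]&\le\tfrac14&\qquad&\text{if }m\ge R,\label{eq:R}\\
\p[\tfrac14\ell\le\rho_x^m<\ell]&\le\pi_0(\ell)&&\text{if }\ell\ge4m.\label{eq:pi0}
\end{alignat}
Define
\begin{equation}\label{eq:weight}
\pi(\ell):=(\ell+1)^dw(\ell),\qquad w(\ell):=\begin{cases}1,&\text{if }\ell\le4R;\\8\ell^{-1}\pi_0(\frac12\ell),&\text{if }\ell>4R,\end{cases}
\end{equation}
and, for $y\in\R^d$,\footnote{The expectation in~\eqref{eq:Gamma} is monotone with respect to inclusion of balls. It is thus Lebesgue measurable in $(y,\ell)$, since its nontrivial superlevel sets are bounded by Lipschitz graphs. For a jointly measurable version of the oscillation, it can be taken outside the integrals, as is done in~\cite{DG}.}
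\begin{equation}\label{eq:Gamma}
\Gamma_Z(y):=\int_0^\infty\E\Big[\big(\osc_{A,B_{\sqrt d(\ell+1)}(y)}Z\big)^2\Big]\,(\ell+1)^{-d}\pi(\ell)\,d\ell.
\end{equation}
Then every $\sigma(A)$-measurable random variable $Z$ satisfies
\begin{equation}\label{eq:main}
\Var[Z]\le\frac14\int_{\R^d}\Gamma_Z(y)\,dy,\qquad\Ent[Z^2]\le\int_{\R^d}\Gamma_Z(y)\,dy,
\end{equation}
and all $\sigma(A)$-measurable $Y,Z\in\Ld^2(\Omega)$ satisfy
\begin{equation}\label{eq:main-cov}
|\Cov[Y;Z]|\le\frac14\int_{\R^d}\Gamma_Y(y)^{\frac12}\,\Gamma_Z(y)^{\frac12}\,dy.
\end{equation}
\end{theor}

\begin{rem}
This contains \cite[Theorem~2.8]{DG} and the covariance estimate that opens \cite[Remark~2.9]{DG}, where the three constants are $\frac12,2,\frac12$ instead of $\frac14,1,\frac14$. Our $\X_y$ is the restriction denoted there by $\X|_{X_y}$. Conditions~(A) and~(B) are assumptions~(a) and~(c) of that theorem, the latter in the precise form given in its footnote. The stationarity assumption~(b) is not needed. The entropy is printed there as $\Ent[Z(A)]$, which is to be read as $\Ent[Z(A)^2]$, in accordance with homogeneity and with \cite[Definition~2.1]{DG}.
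\end{rem}

The theorem rests on the following chain rule, in which the scales are arbitrary.

\begin{prop}\label{prop:chain}
Let $(\rho_x^m)$ be a family of action radii for $A$. Fix $x\in\Z^d$ and integers $0\le r_0<r_1<\ldots$, and set
\[q_k:=\p[\rho_x^{r_k}>r_{k+1}-r_k],\qquad p_0:=1,\qquad p_{k+1}:=p_kq_k.\]
If $p_k\to0$, then every $\sigma(A)$-measurable random variable $Z$ satisfies
\begin{equation}\label{eq:chain}
\|\partial_xZ\|_2^2\le\sum_{k=0}^\infty p_kF(r_{k+1}),\qquad\text{where}\quad F(\ell):=\E\Big[\big(\osc_{A,Q_{2\ell+1}(x)}Z\big)^2\Big].
\end{equation}
\end{prop}

We prove the proposition first and then deduce the theorem.

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Write $S_k:=Q_{2r_{k+1}+1}(x)$ and $A_k:=A(\X^{x,r_k})$, and let
\[T:=\inf\{k\in\N:\rho_x^{r_k}\le r_{k+1}-r_k\}.\]
By~(B), the $k$th condition in this definition only involves the variables $\X_y$ in the annulus $r_k<|y-x|_\infty\le r_{k+1}$. These annuli are disjoint, so $\p[T\ge k]=p_k$ and $T<\infty$ a.s. We make three observations.
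\begin{enumerate}[(i)]
\item Almost surely on $\{T=k\}$, we have $A_k=A$ outside $S_k$. This follows from~(A).
\item The index $T$ and the fields $A_k$ are $\G_x$-measurable, as none of them involves $\X_x$.
\item The field $A_k$ has the law of $A$ and is independent of $\{T\ge k\}$. Indeed, this event only involves variables $\X_y$ with $|y-x|_\infty\le r_k$, all of which are replaced in $A_k$.
\end{enumerate}
By definition of the oscillation, there are measurable functionals $h_k^-,h_k^+$, which depend on a field only through its restriction to $\R^d\setminus S_k$, such that a.s.
\[h_k^-(A)\le Z\le h_k^+(A),\qquad h_k^+(A)-h_k^-(A)=\osc_{A,S_k}Z.\]
By~(i), we have $h_T^-(A_T)\le Z\le h_T^+(A_T)$ a.s., and by~(ii) these two bounds are $\G_x$-measurable. Using~\eqref{eq:bracket}, then $\mathds1_{T=k}\le\mathds1_{T\ge k}$, and finally~(iii), we conclude
\[\|\partial_xZ\|_2^2\,\le\,\sum_{k=0}^\infty\E\Big[\mathds1_{T\ge k}\big(h_k^+(A_k)-h_k^-(A_k)\big)^2\Big]\,=\,\sum_{k=0}^\infty p_kF(r_{k+1}).\qedhere\]
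\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $x\in\Z^d$, let $F$ be the non-decreasing function in~\eqref{eq:chain}, and set $I:=\int_{4R}^\infty F(\ell)w(\ell)\,d\ell$. The argument has two steps.

\step1 Tail bound: for all $m\in\N$ and $s\ge m\vee R$,
\begin{equation}\label{eq:tail}
\p[\rho_x^m\ge s]\,F(4s)\le\tfrac14I.
\end{equation}
Let $t=4^js$ with $j\ge1$. For $t<\ell<2t$ we have $w(\ell)\ge4t^{-1}\pi_0(t)$ and $F(\ell)\ge F(4s)$. Hence, by~\eqref{eq:pi0},
\[\p[\tfrac14t\le\rho_x^m<t]\,F(4s)\,\le\,\pi_0(t)F(4s)\,\le\,\frac14\int_t^{2t}F(\ell)w(\ell)\,d\ell.\]
As $j$ varies, the intervals $[\frac14t,t)$ cover $[s,\infty)$, while the intervals $(t,2t)$ are disjoint and contained in $(4R,\infty)$. Summing over $j$ gives~\eqref{eq:tail}.

\step2 Conclusion.\\
Choose $r_0:=0$ and $r_k:=2^{k-1}\lceil R\rceil$ for $k\ge1$. By~\eqref{eq:R}, we have $q_k\le\frac14$ for $k\ge1$, so that $\sum_{k\ge0}p_k\le1+\frac43\le4$. For every $k\ge0$, the width $s=r_{k+1}-r_k$ satisfies $s\ge r_k\vee R$ and $4s\ge r_{k+2}$, so that~\eqref{eq:tail} yields $q_kF(r_{k+2})\le\frac14I$. Proposition~\ref{prop:chain} then gives
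\[\|\partial_xZ\|_2^2\,\le\,F(r_1)+\sum_{k=0}^\infty p_kq_kF(r_{k+2})\,\le\,F(r_1)+I\,\le\,\int_0^\infty F(\ell)w(\ell)\,d\ell,\]
where the last inequality holds because $[r_1,r_1+1]\subset[0,4R]$. For $y\in Q_1(x)$, the cube $Q_{2\ell+1}(x)$ is contained in $B_{\sqrt d(\ell+1)}(y)$, and therefore
\begin{equation}\label{eq:pointwise}
\|\partial_xZ\|_2^2\le\Gamma_Z(y)\qquad\text{for all }y\in Q_1(x).
\end{equation}
Since the unit cubes $Q_1(x)$ partition $\R^d$, inserting~\eqref{eq:pointwise} into Lemma~\ref{lem:product} proves~\eqref{eq:main} and~\eqref{eq:main-cov}.
\end{proof}

\section{Self-improvement of the weight}\label{sec:improve}

The coefficient $p_k$ in~\eqref{eq:chain} is a product over all smaller scales. Most of this information was given up above in order to recover the weight~\eqref{eq:weight}. If it is kept, no rate of decay is required of the action radii.

\begin{cor}\label{cor:improve}
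Let $(\rho_x^m)$ be a family of action radii for $A$, and assume that
\[\theta_j:=\sup_{x\in\Z^d}\p\big[\rho_x^{2^j}>2^j\big]\longrightarrow0\qquad\text{as }j\uparrow\infty.\]
Then~\eqref{eq:main} and~\eqref{eq:main-cov} hold when the weight in~\eqref{eq:Gamma} is given by $\pi:=0$ on $[0,2)$ and
\[\pi(\ell):=(\ell+1)^d\,2^{-k-1}\prod_{j=0}^{k-1}\theta_j\qquad\text{for }2^{k+1}\le\ell<2^{k+2},\quad k\in\N.\]
This weight decays faster than any power of $\ell$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:chain} with $r_k=2^k$, and bound $F(2^{k+1})$ by the average of $F$ on $[2^{k+1},2^{k+2})$. This gives~\eqref{eq:pointwise} for the new weight, and Lemma~\ref{lem:product} applies as before. The decay holds since $\prod_{j<k}\theta_j\le C_\e\e^k$ for every $\e>0$.
\end{proof}

Suppose for instance that $\p[\rho_x^m\ge r]\le Cr^{-\alpha}$ for all $x$, $m$, and $r\ge m\vee1$, with some $\alpha>0$. Inserting this bound in~\eqref{eq:weight} gives a weight of order $\ell^{d-1-\alpha}$, which is integrable only if $\alpha>d$. In contrast, $\prod_{j<k}\theta_j\le C^k2^{-\alpha k(k-1)/2}$, so that for every $\alpha>0$ the weight of Corollary~\ref{cor:improve} is at most $C'\exp(-\frac1{C'}\log^2\ell)$, with $C'$ depending only on $C,\alpha,d$.

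\appendix

\section{Inequalities for product measures}\label{app}

For completeness we prove Lemma~\ref{lem:product}. Nothing here is new. The tensorization is the usual martingale argument, cf.~\cite{ES,Steele,LY} and \cite[Chapters~3--4]{BLM}, which is also followed in \cite[Appendix~A]{DG}. The bound~\eqref{eq:one-site} is a form of the variance inequality of~\cite{BD}.

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Enumerate $\Z^d=\{x_1,x_2,\ldots\}$, and set
\[\Pi_0:=\E,\qquad\Pi_i:=\E[\cdot\|\X_{x_1},\ldots,\X_{x_i}],\qquad\E_i:=\E[\cdot\|\G_{x_i}].\]
On functions of $\X$, the operator $\E_i$ is integration in the variable $\X_{x_i}$, and thus $\Pi_i\E_i=\E_i\Pi_i=\Pi_{i-1}$. Let $L_i:=-\M[-Z\|\G_{x_i}]$ and $U_i:=\M[Z\|\G_{x_i}]$. Whenever $\|\partial_{x_i}Z\|_2<\infty$, the midpoint $c_i:=\frac12(L_i+U_i)$ is well defined, is $\G_{x_i}$-measurable, and satisfies $|Z-c_i|\le\frac12\partial_{x_i}Z$.

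\step1 Covariance and variance for $Y,Z\in\Ld^2(\Omega)$.\\
The martingale $(\Pi_iZ)_i$ converges to $Z$ in $\Ld^2(\Omega)$ and has increments $\Pi_i(Z-\E_iZ)$, and likewise for $Y$. By orthogonality of the increments,
\[|\Cov[Y;Z]|\le\sum_{i=1}^\infty\|Y-\E_iY\|_2\|Z-\E_iZ\|_2.\]
As $\E_i$ is an orthogonal projection, comparison with $c_i$ gives $\|Z-\E_iZ\|_2\le\frac12\|\partial_{x_i}Z\|_2$. The same holds for $Y$, and both estimates follow.

\step2 Entropy when $\e\le Z\le\e^{-1}$ for some $\e>0$.\\
Let $f:=Z^2$ and $g_i:=\Pi_if/\Pi_{i-1}f$, so that $\E_ig_i=1$. By telescoping and bounded convergence, $\Ent[f]=\sum_i\E[f\log g_i]$. Writing $g_i$ as the product of $g_i\,\E_if/f$ and $f/\E_if$, and applying $\log t\le t-1$ to each factor, we find
\[\E[f\log g_i]\,\le\,\E\big[g_i\,\E_if-f\big]+\E\Big[\frac{f^2}{\E_if}-f\Big]\,=\,\E\bigg[\frac{\E_i[(f-\E_if)^2]}{\E_if}\bigg].\]
Now $L_i\ge\e$, and both $Z$ and $L_iU_i/Z$ lie in $[L_i,U_i]$. Hence
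\begin{equation}\label{eq:one-site}
\E_i[(f-\E_if)^2]\,\le\,\E_i[(Z^2-L_iU_i)^2]\,\le\,(U_i-L_i)^2\,\E_if,
\end{equation}
which gives $\E[f\log g_i]\le\|\partial_{x_i}Z\|_2^2$, as required.

\step3 Variance and entropy for general $Z$.\\
We may assume $\sum_x\|\partial_xZ\|_2^2<\infty$. If $\phi$ is $1$-Lipschitz, then $|\phi(Z)-\phi(c_i)|\le\frac12\partial_{x_i}Z$, so $\partial_{x_i}\phi(Z)\le\partial_{x_i}Z$ by~\eqref{eq:bracket}. By Step~1, the truncations $Z_N:=(-N)\vee(Z\wedge N)$ thus have uniformly bounded variances $\frac12\E[(Z_N(\X)-Z_N(\X'))^2]$. Fatou's lemma gives $Z(\X)-Z(\X')\in\Ld^2(\Omega)$, hence $Z\in\Ld^2(\Omega)$ by Fubini's theorem, and Step~1 applies to $Z$ itself.

Finally, apply Step~2 to $\e\vee(|Z|\wedge\e^{-1})$ and let $\e\downarrow0$. The second moments converge to $\E[Z^2]$ by dominated convergence, and $t\log t$ is bounded below, so the entropy estimate for $Z$ follows from Fatou's lemma.
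\end{proof}

\end{document}
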